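\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}{Corollary}[athm]
\renewcommand{\theacor}{\theathm\arabic{acor}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bGr}{\mathbb{G}\mathrm{r}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
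\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\PSh}{\mathscr{P}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ka}{\kappa}
\newcommand{\bka}{{\bar\kappa}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Graph cobordisms decorated by a cyclic $\infty$-operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi gave a presentation of the symmetric monoidal $(\infty,2)$-category of graph cobordisms, starting from the commutative operad. We prove such a presentation for graphs decorated by an arbitrary coloured cyclic $\infty$-operad; ribbon graphs are a special case. We also describe what the same generators produce when the operad is not cyclic, and we show that cyclicity is necessary. The proof carries out the extension separately in each degree of the nerve, where it reduces to the contractibility of trees. Finally, we prove for all $n$ Bianchi's conjecture on iterated free extensions of symmetric monoidal $(\infty,n)$-categories.
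\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Statement of results}
This article is about presentations of symmetric monoidal $(\infty,2)$-categories whose 1-morphisms are graphs. The basic example is Bianchi's 2-category $\bGr$ of finite sets, graph cobordisms and collapses of forests. By \cite[Theorem A]{Bia}, a symmetric monoidal functor out of $\bGr$ amounts to a commutative algebra with a trace, a symmetric copairing, a 2-morphism from the resulting zigzag to the identity, and one further $C_2$-equivariance datum. Our main goal is to replace the commutative operad in this theorem by any coloured cyclic $\infty$-operad.

We work with a \emph{paired operad} $\bP$ (Definition \ref{defn:paired}). It consists of an $\infty$-operad $\cO$, a right $\cO$-module $M$, and a symmetric family of binary elements of $M$. We call $\bP$ \emph{cyclic} if these pairings identify operations of $\cO$ with elements of $M$ having one more input. Bianchi's list of generators makes sense for every $\bP$, and defines a space $\GL_\bP(\cD)$ of \emph{graph-like structures of type $\bP$} on a symmetric monoidal $(\infty,2)$-category $\cD$ (Definition \ref{defn:GL}).

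On the other side, we consider $(\infty,2)$-categories of \emph{$\bP$-decorated graph cobordisms} (Definition \ref{defn:GrP}). Their objects are finite families of colours. Their 1-morphisms are graphs whose attaching vertices are decorated by $\cO$ and whose inner vertices are decorated by $M$. A 2-morphism collapses a forest and composes the decorations along it.

\begin{athm}\label{thm:A}
Let $\bP$ be a cyclic paired operad. There is an essentially unique symmetric monoidal $(\infty,2)$-category $\bGr_\bP$ of $\bP$-decorated graph cobordisms, and it represents $\GL_\bP$: naturally in $\cD$,
\[
\Fun^\otimes(\bGr_\bP,\cD)^\simeq\simeq\GL_\bP(\cD).
\]
\end{athm}

No finiteness, unitality or discreteness assumption is made on $\bP$. The commutative operad gives back \cite[Theorem A]{Bia}, which our proof does not use. The associative operad gives a presentation of the 2-category of ribbon graphs (Example \ref{ex:ribbon}).

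Let $\Gr_\bP$ be obtained from $\bGr_\bP$ by inverting the 2-morphisms. A \emph{Frobenius $\bP$-algebra} is an $\cO$-algebra with an $M$-trace for which the given pairings become dualities (Definition \ref{defn:Frob}). We write $\Dec(G;a,b)$ for the space of decorations of a graph $G$, and $|a|$ for the indexing set of a family $a$.

\begin{acor}\label{cor:A1}
The symmetric monoidal $(\infty,1)$-category $\Gr_\bP$ is free on a Frobenius $\bP$-algebra, and $\Gr_\bP(a,b)\simeq\colim_{G\in\bGr(|a|,|b|)}\Dec(G;a,b)$.
\end{acor}

\begin{acor}\label{cor:A2}
If $\cO$ is unital, then $|\Gr_\bP|\simeq\Omega^{\infty-1}\Sigma^\infty_+M(\emptyset)$ as symmetric monoidal spaces.
\end{acor}

The second result drops the cyclicity hypothesis, and shows that it is the exact condition under which the generators produce a category of decorated graphs.

\begin{athm}\label{thm:B}
Let $\bP$ be any paired operad. Then $\GL_\bP$ is represented by a symmetric monoidal $(\infty,2)$-category $\cV$ over $\bGr$, and the following hold.
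\begin{enumerate}
\item Each $\cV(a,b)$ is the category associated with a simplicial space $\cW(a,b)$, whose $k$-simplices are computed in Proposition \ref{prop:fibres} in terms of graphs with a rooted forest.
\item The functors $\cV(a,b)\to\bGr(|a|,|b|)$ are all left fibrations if and only if $\bP$ is cyclic.
\end{enumerate}
\end{athm}

The third result settles the conjecture at the end of \cite[Section 4]{Bia}. The terminology is recalled in Section \ref{sec:iterated}.

\begin{athm}\label{thm:C}
Let $n\ge1$, let $\cC\to\cD$ be an $\N$-admissible iterated extension of symmetric monoidal $(\infty,n)$-categories, and let $S$ be a finite set. Let $\cD(S)$ be the $S$-fold coproduct of $\cD$ under $\cC$. Then the following square is a pullback:
\[
\begin{tikzcd}[row sep=14pt]
\cD(S)\ar[r]\ar[d,"\mathrm{fold}"']&\bB^n(\Fin^\simeq)^S\ar[d,"\mathrm{fold}"]\\
\cD\ar[r]&\bB^n\Fin^\simeq.
\end{tikzcd}
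\]
\end{athm}

\begin{acor}\label{cor:C1}
Let $Y'$ be the space of $n$-morphisms of $\cD(S)$ of grading $(1,\dots,1)\in\N^S$, and $Y$ the space of $n$-morphisms of $\cD$ of grading $\#S$. Then $Y'_{h\fS_S}\to Y$ is an equivalence.
\end{acor}

In \cite[Theorem C]{Bia} this map is only shown to admit a section.

\subsection{Organisation of the article}
Section \ref{sec:prelim} fixes conventions, and Section \ref{sec:decorated} contains the definitions. Section \ref{sec:levelwise} is the core of the article. There we adjoin the generating 2-morphisms separately in each degree of the nerve, which only involves $(\infty,1)$-categories. In Section \ref{sec:proofA} we show that, for cyclic $\bP$, the outcome already satisfies the Segal condition, and we prove Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:corollaries} deduces Corollaries \ref{cor:A1} and \ref{cor:A2}. Section \ref{sec:iterated}, which proves Theorem \ref{thm:C}, can be read independently.

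\subsection{Motivation and earlier work}
The closest earlier work is \cite{Bia}. The 2-category $\bGr$ and the shape of the presentation come from there, and Section \ref{sec:corollaries} adapts its final arguments.

At the $(\infty,1)$-categorical level, the description of Frobenius algebras over a cyclic $\infty$-operad by graphs has been announced by Barkan and Steinebrunner; see \cite[Section 4]{Ste}, the introduction of \cite{BSZ}, and \cite{BZ}. It extends work of Costello \cite{Cos}. We therefore do not claim Corollaries \ref{cor:A1} and \ref{cor:A2} as new statements. As far as we know, Theorem \ref{thm:A} was only available for the commutative operad, and Theorems \ref{thm:B} and \ref{thm:C} are new.

Encoding a cyclic operad by a right module is an idea of Willwacher \cite{Wil} and of Barkan--Steinebrunner \cite[Section 4.3]{Ste}; see also \cite[Section 6]{ACP}. Lemma \ref{lem:recursion} is a version of the formula of Hyland--Plotkin--Power \cite{HPP} for the sum of a monad and a free monad. The pushout in Proposition \ref{prop:fibres} is a homotopical form of the dissymmetry theorem for trees \cite[Section 4.1]{BLL}. Section \ref{sec:iterated} uses the notion of equifibered map from \cite{BS}. We treat operads in spaces only, and make no claim about enriched operads.

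\section{Preliminaries}\label{sec:prelim}
From now on ``category'' means $(\infty,1)$-category and ``operad'' means $\infty$-operad. We write $\Cat_n$ for the category of small $(\infty,n)$-categories, and $\cD^{2\simeq}$ for the underlying category of $\cD\in\Cat_2$. We write $\PSh(\cC)$ for presheaves with Day convolution, $y$ for the Yoneda embedding, and $\F$ for the free symmetric monoidal $(\infty,n)$-category functor. For a space $X$, a point of $\F X$ is a finite family $a=(a_p)_{p\in|a|}$ in $X$. We put $\ul k=\{1,\dots,k\}$.

\subsection{Operads and right modules}
The envelope functor is left adjoint to the forgetful functor from $\CAlg(\Cat_1)$ to operads \cite[Section 2.2.4]{HA}. The objects of the envelope $\cE$ of an operad $\cO$ are finite families of colours, and
\begin{equation}\label{eq:env}
\cE(a,b)\simeq\coprod_{f\colon|a|\to|b|}\ \prod_{p\in|b|}\cO(a|_{f^{-1}(p)};b_p).
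\end{equation}
A \emph{right module} over $\cO$ is a presheaf on $\cE$.

Let $X$ be a space mapping to the colours of $\cO$. Day convolution on $\F X$ is given by
\[
(Q\otimes Q')(a)=\coprod_{|a|=I\sqcup I'}Q(a|_I)\times Q'(a|_{I'}).
\]
The restriction functor $\PSh(\cE)\to\PSh(\F X)$ preserves colimits and is lax symmetric monoidal. By \eqref{eq:env} it is strong on representables, and hence it is symmetric monoidal.

If $\cA$ is presentably symmetric monoidal, the free $\cO$-algebra on $R\colon X\to\cA$ is the symmetric monoidal functor
\begin{equation}\label{eq:free}
\cE\to\cA,\qquad b\mapsto\colim_{d\in\F X}\ \cE(d,b)\times\bigotimes_{p\in|d|}R(d_p),
\end{equation}
see \cite[Section 3.1.3]{HA}.

\subsection{Morphisms to and from the unit}
\begin{lem}\label{lem:unit}
Let $\cC$ be a small symmetric monoidal category.
\begin{enumerate}
\item Let $M\in\PSh(\cC)$. Pairs of a symmetric monoidal functor $I\colon\cC\to\cD$ and a map $t\colon M\to\cD(I-,\one)$ are represented by a symmetric monoidal category $\cC[M]$, with $\cC[M](a,b)\simeq(y(b)\otimes\Sym M)(a)$.
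\item Let $q\colon Z\to\cC^\simeq$ be a map of spaces. Freely adjoining a family of morphisms $\one\to q(z)$, for $z\in Z$, gives a symmetric monoidal category with morphism spaces $\colim_{(z_p)\in\F Z}\cC(a\otimes\bigotimes_pq(z_p),b)$.
\end{enumerate}
In both cases the functor from $\cC$ is essentially surjective, and the equivalence is given by composing with tensor products of the new morphisms.
\end{lem}
\begin{proof}
Let $A=\Sym M$ be the free commutative algebra on $M$, and let $\cC[M]\subset\Mod_A(\PSh(\cC))$ be the full subcategory on the modules $y(b)\otimes A$. It has the stated morphism spaces. Its objects corepresent colimit-preserving, jointly conservative functors, so $\PSh(\cC[M])\simeq\Mod_A(\PSh(\cC))$ as symmetric monoidal categories.

By \cite[Section 4.8.5]{HA}, a colimit-preserving symmetric monoidal functor $\Mod_A(\PSh(\cC))\to\PSh(\cD)$ is the same as such a functor $F\colon\PSh(\cC)\to\PSh(\cD)$ together with an algebra map $F(A)\to\one$, that is, a map $F(M)\to\one$. It sends $\cC[M]$ into $\cD$ exactly when $F$ sends $\cC$ into $\cD$. This proves (1). For (2), apply (1) to $\cC^\op$ and $M=\colim_Z\cC(q(z),-)$.
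\end{proof}

\subsection{The nerve of an $(\infty,2)$-category}
For $\cD\in\Cat_2$, let $\rN_k\cD$ be the category with the objects of $\cD$ and with morphism spaces $\Fun([k],\cD(a,b))^\simeq$. This reads a complete 2-fold Segal space in its other direction, in which it is also complete \cite[Lemma 2.8]{JFS}. We obtain a fully faithful functor
\[
\rN\colon\CAlg(\Cat_2)\to\Fun(\Delta^\op,\CAlg(\Cat_1)).
\]
For $Y$ in the target and $a,b\in Y_0$, let $Y(a,b)$ be the simplicial space $[k]\mapsto Y_k(a,b)$. The essential image of $\rN$ consists of those $Y$ for which $Y_\bullet^\simeq$ is constant and every $Y(a,b)$ is a complete Segal space. We write $\ac$ for the left adjoint of the inclusion of $\Cat_1$ in simplicial spaces.

\begin{lem}\label{lem:ac}
If $Y^\simeq_\bullet$ is constant, there is an initial map $Y\to\rN\hat Y$ to a nerve. It is essentially surjective, and $\hat Y(a,b)\simeq\ac(Y(a,b))$.
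\end{lem}
\begin{proof}
Regard $Y$ as a Segal object in simplicial spaces whose object of objects is constant. The functor $\ac$ preserves finite products. Over a space it is computed fibrewise, so it also preserves fibre products over spaces. Applying $\ac$ termwise thus gives a Segal object in $\Cat_1$ with a space of objects. Its completion $\hat Y$ has the same morphism categories \cite[Section 1.2]{Lur}. Both steps are reflections preserving finite products, so they induce reflections on commutative monoids.
\end{proof}

\subsection{Graphs}
We recall $\bGr$ from \cite[Section 3]{Bia}. A \emph{graph} from $B$ to $A$ consists of a finite set $V$ of inner vertices, a finite set $H$ of half-edges with a free involution, and a map $B\sqcup H\to A\sqcup V$. The elements of $A$ are the attaching vertices, those of $B$ the markings, and the orbits in $H$ the edges. The composite $G\circ G'$ identifies each attaching vertex of $G'$ with the vertex of $G$ that it marks.

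A set of edges is a \emph{forest} if, together with all vertices, it forms a disjoint union of trees, each containing at most one attaching vertex. A morphism out of $G$ in $\bGr(B,A)$ is the collapse of a forest, up to unique isomorphism of the target. Hence $\rN_k\bGr(B,A)$ is the groupoid of \emph{labelled graphs}: graphs whose edges carry labels in $\{0,\dots,k\}$, such that the edges of positive label form a forest. The $j$th arrow of the chain collapses the edges labelled $j$, and the initial vertex map forgets the labels.

\section{Decorated graph cobordisms}\label{sec:decorated}
\subsection{Paired operads}
Let $K$ be a space with a $C_2$-action $\ka\mapsto\bka$, and let $x\colon K\to X$ be a map. The family $x_\ka\otimes x_\bka\in\F X$ extends canonically along $K\to K_{hC_2}$. An \emph{invariant structure} on a family indexed by $K$ is such an extension. For families of morphisms it is required to be compatible with the given ones on sources and targets.

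\begin{defn}\label{defn:paired}
A \emph{paired operad} $\bP$ consists of:
\begin{itemize}
\item a small operad $\cO$, with space of colours $X$ and envelope $\cE$;
\item a right module $M\in\PSh(\cE)$;
\item a $C_2$-space $K$ with a map $x\colon K\to X$;
\item an invariant family $c_\ka\in M(x_\ka\otimes x_\bka)$.
\end{itemize}
It is \emph{cyclic} if for all $\ka\in K$ and $a\in\F X$ the following map is an equivalence:
\begin{equation}\label{eq:cyc}
\cO(a;x_\ka)\to M(a\otimes x_\bka),\qquad f\mapsto c_\ka\circ(f\otimes1).
\end{equation}
\end{defn}

\begin{ex}
\begin{enumerate}
\item For $\cE=\Fin$, $M=y(\ul1)\simeq*$ and $K=*$ we get the terminal paired operad $\Com$, which is cyclic.
\item A topological cyclic operad \cite{GK} gives a cyclic paired operad with $K=*$. The operations with $n$ inputs form the value of $M$ on $n+1$ points, the value $M(\emptyset)$ is obtained by left Kan extension, and $c$ is the identity operation.
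\item An operad with a dualising right module, which is the description of cyclic $\infty$-operads in \cite[Section 4.3]{Ste}, gives a cyclic paired operad. Here $K$ is the space of all non-degenerate pairings.
\item Let $\cO$ be the framed little $d$-discs operad and let $K=*$. Let $M(a)=\mathrm{Emb}^+(|a|\times D^d,S^d)_{hSO(d+1)}$, and let $c$ be a pair of discs exchanged by a half-turn. This is cyclic, because $\mathrm{Emb}^+(D^d,S^d)\simeq SO(d+1)$ and the complement of one disc retracts onto the other.
\end{enumerate}
\end{ex}

\subsection{Graph-like structures}
\begin{defn}\label{defn:GL}
A \emph{graph-like structure of type $\bP$} on $\cD\in\CAlg(\Cat_2)$ consists of five data. The first three are:
\begin{itemize}
\item[(G1)] a symmetric monoidal functor $I\colon\cE\to\cD$, which we omit from formulas;
\item[(G2)] a \emph{trace}, i.e.\ a map of presheaves $t\colon M\to\cD^{2\simeq}(I-,\one)$; we write $c_\ka$ also for $t(c_\ka)$;
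\item[(G3)] an invariant family of 1-morphisms $e_\ka\colon\one\to x_\bka\otimes x_\ka$.
\end{itemize}
They determine 1-morphisms
\[
z_\ka=(c_\ka\otimes1)(1\otimes e_\ka)\colon x_\ka\to x_\ka,\qquad
\omega_\ka=c_\ka(z_\ka\otimes1)\simeq(c_\ka\otimes c_\ka)(1\otimes e_\ka\otimes1).
\]
The last expression caps both ends of $e_\ka$ in the same way. This gives $\omega$ an invariant structure, which reverses the four middle tensor factors. The remaining data are:
\begin{itemize}
\item[(G4)] a family of 2-morphisms $\beta_\ka\colon z_\ka\Rightarrow1_{x_\ka}$, indexed by $K$;
\item[(G5)] an invariant structure on $c_\ka(\beta_\ka\otimes1)\colon\omega_\ka\Rightarrow c_\ka$.
\end{itemize}
The space of these data, formed as an iterated pullback, is $\GL_\bP(\cD)$.
\end{defn}

For $\bP=\Com$ this is the functor $\GL$ of \cite{Bia}, and $\bGr$ carries such a structure by \cite[Section 3.3]{Bia}. In it $t$ is an inner vertex, $e$ is an edge, $\beta$ collapses the edge of $z$, and the invariant structure on $\omega$ flips a segment. Restriction along $\bP\to\Com$ gives the \emph{standard} structure of type $\bP$ on $\bGr$. We denote by $\pi$ every functor to $\bGr$ or its nerve that is classified by these data.

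\subsection{Decorations}
\begin{defn}
Let $a,b\in\F X$, and let $G$ be a graph from $|a|$ to $|b|$. Given an equivariant map $\lambda\colon H\to K$ and a vertex $v$, let $a_v^\lambda\in\F X$ consist of the colours $a_p$ of the markings at $v$ and the colours $x_{\lambda(h)}$ of the half-edges at $v$. We define
\[
\Dec(G;a,b)=\colim_{\lambda\in\mathrm{map}_{C_2}(H,K)}\ \prod_{v\in|b|}\cO(a_v^\lambda;b_v)\times\prod_{v\in V}M(a_v^\lambda).
\]
\end{defn}

\begin{prop}\label{prop:U}
The data \textup{(G1)--(G3)} are represented by a symmetric monoidal category $\cU=\cU(\cO,M,K)$, and $\cE\to\cU$ is essentially surjective. The fibre of $\pi\colon\cU(a,b)\to\bGr(|a|,|b|)^\simeq$ at $G$ is $\Dec(G;a,b)$. The point $(\lambda,(f_v),(m_v))$ corresponds to the composite
\begin{equation}\label{eq:normal}
\Big(\bigotimes_{v\in|b|}f_v\otimes\bigotimes_{v\in V}t(m_v)\Big)\circ(1_a\otimes e_\lambda),
\end{equation}
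where $e_\lambda$ is the tensor product of one morphism $e$ for each edge.
\end{prop}
\begin{proof}
Form $\cE[M]$, and adjoin the family $e$ indexed by $K_{hC_2}$, using Lemma \ref{lem:unit}. A point of $\F(K_{hC_2})$ is a finite free $C_2$-set $H$ with an equivariant map $\lambda\colon H\to K$. Therefore
\[
\cU(a,b)\simeq\colim_{(H,\lambda)}\ \big(y(b)\otimes\Sym M\big)\Big(a\otimes\bigotimes_{h\in H}x_{\lambda(h)}\Big).
\]
The presheaf $y(b)\otimes\Sym M$ can be computed after restriction to $\F X$. Its value above is then the colimit, over finite sets $V$ and maps $|a|\sqcup H\to|b|\sqcup V$, of the product in the definition of $\Dec$. The data $H$, $V$ and this map form a graph $G$, and $\pi$ sends \eqref{eq:normal} to $G$.
\end{proof}

The proposition does not involve the pairings $c_\ka$. We refer to \eqref{eq:normal} as the \emph{normal form}.

\begin{defn}\label{defn:GrP}
An \emph{$(\infty,2)$-category of $\bP$-decorated graph cobordisms} is an object $\cD\in\CAlg(\Cat_2)$, with a graph-like structure of type $\bP$ and a symmetric monoidal functor $\cD\to\bGr$ carrying it to the standard one, such that:
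\begin{itemize}
\item[(a)] the functor $\cU\to\cD^{2\simeq}$ is an equivalence;
\item[(b)] each $\cD(a,b)\to\bGr(|a|,|b|)$ is a left fibration.
\end{itemize}
\end{defn}

By (a), the 1-morphisms are decorated graphs. By (b), a 2-morphism out of a decorated graph is just a forest. Its effect on decorations is forced. Indeed, consider an edge from $v$ to an inner vertex $w\ne v$, and write the decoration of $w$ as $c_\ka(f\otimes1)$ using \eqref{eq:cyc}. A whiskering of $\beta_\ka$ lifts the collapse of this edge, and it inserts $f$ into the decoration of $v$.

\begin{ex}\label{ex:ribbon}
By Proposition \ref{prop:U}, $\bGr$ satisfies Definition \ref{defn:GrP} for $\bP=\Com$.

Next let $\cO$ be the associative operad, let $K=*$, and let $M(a)$ be the set of cyclic orders on $|a|$, with $M(\emptyset)=*$. A decoration orders the markings and half-edges at each vertex, linearly at attaching vertices and cyclically at inner ones. Such orders are inherited by composites and by collapses of forests. The construction of $\bGr$ thus yields a 2-category of ribbon graphs, and it satisfies (a) and (b). Theorem \ref{thm:A} gives its presentation.
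\end{ex}

\section{The levelwise extension}\label{sec:levelwise}
In this section $\bP$ is an arbitrary paired operad.

\subsection{A simplicial presentation}
Definition \ref{defn:GL} makes sense for any $Y\in\Fun(\Delta^\op,\CAlg(\Cat_1))$. We take (G1)--(G3) in $Y_0$, we read ``2-morphism'' as ``edge of $Y(a,b)$'', and we whisker levelwise. For $Y=\rN\cD$ we recover $\GL_\bP(\cD)$.

For a simplicial space $Z$, let $\Sigma Z$ be the simplicial object in $\Cat_1$ with two objects $0,1$ and with morphisms $Z$ from $0$ to $1$. A map $\Sigma Z\to Y$ is a pair $a,b\in Y_0$ with a map $Z\to Y(a,b)$. So graph-like structures on $Y$ are represented by an object $\cW$, obtained from the constant object $\cU$ by two pushouts. They are taken along the images under $\F$ of
\begin{gather*}
K\times\Sigma\partial\Delta^1\to K\times\Sigma\Delta^1,\\
(K_{hC_2}\times\Sigma\partial\Delta^1)\sqcup_{K\times\Sigma\partial\Delta^1}(K\times\Sigma\Delta^1)\to K_{hC_2}\times\Sigma\Delta^1,
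\end{gather*}
and account for (G4) and (G5) respectively.

\begin{nota}
Fix $k\ge0$ and let $L=K\times\ul k$. Let $\cO_k$ be the operad obtained from $\cO$ by freely adjoining a family of unary operations $\beta_{\ka,j}\colon x_\ka\to x_\ka$, for $(\ka,j)\in L$. Let $i\colon\cE\to\cE_k$ be the induced functor of envelopes. In $\PSh(\cE_k)$ we put
\[
J=\colim_{(\ka,j)\in L}y(x_\ka\otimes x_\bka),\qquad M_k=i_!M\sqcup_JJ_{hC_2},
\]
where $J\to i_!M$ is given by the elements $c_\ka(\beta_{\ka,j}\otimes1)$.
\end{nota}

\begin{lem}\label{lem:Wk}
We have $\cW_k\simeq\cU(\cO_k,M_k,K)$. In particular $\cW_0\simeq\cU$.
\end{lem}
\begin{proof}
Free algebras and pushouts of simplicial objects are computed levelwise, and $\Delta^1$ has exactly $k$ simplices of dimension $k$ outside its boundary. So a symmetric monoidal functor $\cW_k\to\cC$ consists of (G1)--(G3), a family of 1-morphisms $\beta_{\ka,j}\colon x_\ka\to x_\ka$ indexed by $L$, and an invariant structure on $c_\ka(\beta_{\ka,j}\otimes1)$.

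These data can be regrouped. The datum (G1) and the $\beta_{\ka,j}$ form a symmetric monoidal functor $I_k\colon\cE_k\to\cC$. The trace is a map $i_!M\to\cC(I_k-,\one)$. The invariant structure is a factorisation through $J_{hC_2}$ of its restriction to $J$, that is, an extension of the trace to $M_k$. What remains is (G3).
\end{proof}

Let $s\colon\cW_k\to\cW_0$ be induced by the vertex $0\in[k]$. It is the identity on (G1)--(G3), and it sends $\beta_{\ka,j}$ to $z_\ka$. The standard structure gives a simplicial map $\pi\colon\cW\to\rN\bGr$. It sends $\beta_{\ka,j}$ to the graph $z$ with its edge labelled $j$, and the invariant structure on $c_\ka(\beta_{\ka,j}\otimes1)$ to the flip. We obtain commutative squares
\begin{equation}\label{eq:square}
\begin{tikzcd}[row sep=14pt]
\cW_k(a,b)\ar[r,"s"]\ar[d,"\pi"']&\cU(a,b)\ar[d,"\pi"]\\
\rN_k\bGr(|a|,|b|)\ar[r]&\bGr(|a|,|b|)^\simeq.
\end{tikzcd}
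\end{equation}
We also write $s$ and $\pi$ for their composites with the trace $M_k\to\cW_k(-,\one)$.

\subsection{Rooted trees}
\begin{lem}\label{lem:recursion}
For $M'\in\PSh(\cE)$ and $a\in\F X$ there is an equivalence
\[
\colim\ M'\Big(a^0\otimes\bigotimes_{p\in P}x_{\ka_p}\Big)\times\prod_{p\in P}\cO_k(a^p;x_{\ka_p})\xrightarrow{\ \simeq\ }(i_!M')(a),
\]
sending $(m,(q_p))$ to $m\circ(1\otimes\bigotimes_p\beta_{\ka_p,j_p}q_p)$. The colimit is over the space of finite sets $P$ with a family $(\ka_p,j_p)_{p\in P}$ in $L$ and a decomposition $a=a^0\otimes\bigotimes_{p\in P}a^p$.
\end{lem}
\begin{proof}
Let $\cA=\PSh(\F X)$, and write $y\colon X\to\cA$ for the restricted Yoneda embedding. By \eqref{eq:free}, the free $\cO_k$-algebra on $y$ is the functor $Q\colon\cE_k\to\cA$ with $Q(b)=\cE_k(-,b)$.

Let $r\colon L\to X$ send $(\ka,j)$ to $x_\ka$. An $\cO_k$-algebra in $\cA$ receiving a map from $y$ is an $\cO$-algebra $A$ with maps $y\to A|_X$ and $r^*A|_X\to r^*A|_X$. By adjunction, it is an $\cO$-algebra $A$ with a map of $\cO$-algebras $\Phi(A)\to A$, where $\Phi(A)$ is the free $\cO$-algebra on $y\sqcup r_!r^*A|_X$. This is an equivalence of categories, so $u\colon\Phi(Q)\to Q$ is an initial algebra for the endofunctor $\Phi$.

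By Lambek's argument $u$ is an equivalence. Indeed, initiality gives a map of $\Phi$-algebras $v\colon Q\to\Phi(Q)$ with $uv\simeq1$, and then $vu\simeq\Phi(u)\Phi(v)\simeq1$. Evaluating $u$ at $b\in\cE$ and expanding \eqref{eq:free} gives the statement for $M'=y(b)$. The map in the statement is natural in $M'$, and both sides preserve colimits in $M'$. The general case follows.
\end{proof}

\begin{nota}
Let $\cT(B)\subset\rN_k\bGr(B,\emptyset)$ and $\cT_*(B)\subset\rN_k\bGr(B,\ul1)$ be the groupoids of trees all of whose labels are positive. We regard an object of $\cT_*(B)$ as an object of $\cT(B)$ with a chosen vertex, its \emph{root}.

Let $T\in\cT(|a|)$, and let $r$ be a vertex or an edge of $T$. Every vertex $v\ne r$ has a half-edge $h_v$ pointing towards $r$. For an equivariant map $\lambda\colon H\to K$ we put
\[
\cO_v^\lambda=\cO\big(a_v^\lambda\setminus h_v;\,x_{\overline{\lambda(h_v)}}\big).
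\]
For $r$ a vertex and $M'\in\PSh(\cE)$, respectively for $r$ an edge, we define
\[
\Dec_{M'}(T,r)=\colim_\lambda\ M'(a_r^\lambda)\times\prod_{v\ne r}\cO_v^\lambda,\qquad
\Dec(T,r)=\colim_\lambda\ \prod_v\cO_v^\lambda.
\]
Applying \eqref{eq:cyc} to every factor $\cO_v^\lambda$ gives maps from $\Dec_M(T,r)$ and from $\Dec(T,r)$ to $\Dec(T;a,\emptyset)$. For a colour $b$ it gives a map $\Dec_{y(b)}(T,r)\to\Dec(T;a,b)$, with $r$ as attaching vertex. We denote all these maps by $\gamma$. They are equivalences if $\bP$ is cyclic.
\end{nota}

\begin{prop}\label{prop:fibres}
Let $\bP$ be any paired operad.
\begin{enumerate}
\item For a colour $b$, the map $\pi$ sends $\cO_k(a;b)$ to $\cT_*(|a|)$. Its fibre at $(T,r)$ is $\Dec_{y(b)}(T,r)$, and $s$ restricts to $\gamma$ on it.
\item The map $\pi$ sends $M_k(a)$ to $\cT(|a|)$. Its fibre at $T$ is the pushout of a span
\[
\coprod_{v\in V}\Dec_M(T,v)\longleftarrow\coprod_{h\in H}\Dec(T,[h])\longrightarrow\coprod_{\epsilon\in H/C_2}\Dec(T,\epsilon).
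\]
The summand indexed by $h$ maps to those indexed by the vertex of $h$ and by the edge $[h]$. On each summand $s$ restricts to $\gamma$.
\item Let $G$ be a labelled graph, and let $H_0$ be its set of half-edges of label $0$. The fibre of $\pi\colon\cW_k(a,b)\to\rN_k\bGr(|a|,|b|)$ at $G$ is
\[
\colim_{\lambda\in\mathrm{map}_{C_2}(H_0,K)}\ \prod_TF_T^\lambda.
\]
Here $T$ runs over the trees of the forest of $G$, with the half-edges in $H_0$ regarded as further markings, coloured by $\lambda$. The space $F^\lambda_T$ is the fibre from \textup{(1)} if $T$ contains an attaching vertex, and from \textup{(2)} otherwise. The map $s$ is induced by the product of the maps in \textup{(1)} and \textup{(2)}.
\item The map $\F X\to\cW_k^\simeq$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Disjoint unions of positively labelled trees, each with one attaching vertex, form a symmetric monoidal subcategory of $\rN_k\bGr$. It contains the images of $\cE$ and of the $\beta_{\ka,j}$, hence the image of $\cE_k$. For every $M'\in\PSh(\cE)$, identifying all the roots then gives a map
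\[
(i_!M')(a)\simeq\colim_{(d,m)\in\cE_{/M'}}\cE_k(a,d)\to\cT_*(|a|).
\]
We claim that its fibre at $(T,r)$ is $\Dec_{M'}(T,r)$.

A rooted tree is uniquely assembled from the markings at its root and a finite set $P$ of branches. Each branch is an edge with a label $j_p$, ending in a rooted tree $T_p$. The equivalence of Lemma \ref{lem:recursion} covers this decomposition. So the fibre at $(T,r)$ is the colimit over $(\ka_p)\in K^P$ of the product of $M'(a^0\otimes\bigotimes_px_{\ka_p})$ with the fibres of $\cO_k(a^p;x_{\ka_p})$ at $T_p$. Since $\cO_k(-;b)=i_!y(b)$, the claim follows by induction on the number of edges.

Now let $M'$ be $y(b)$ or $M$. The functor $s$ sends the point $(m,(q_p))$ to $m\circ(1\otimes\bigotimes_pz_{\ka_p}s(q_p))$, with $t(m)$ in place of $m$ in the second case. For a morphism $u$ with target $x_\ka$, the interchange law gives
\[
z_\ka\circ u\simeq\big(c_\ka(u\otimes1)\otimes1\big)\circ(1\otimes e_\ka).
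\]
Suppose that $u$ is in normal form, with operation $f$ at the attaching vertex. Since $t$ is a map of presheaves, the normal form of $c_\ka(u\otimes1)$ is obtained by turning this vertex into an inner one, decorated by the image of $f$ under \eqref{eq:cyc}. These identifications are natural in all the decorations. By the same induction, $s$ restricts to $\gamma$ on $\Dec_{M'}(T,r)$. Taking $M'=y(b)$ proves (1).

(2) The map $\pi$ on $(i_!M)(a)$ is the map above followed by forgetting the root. It therefore lands in $\cT(|a|)$, with fibre $\coprod_v\Dec_M(T,v)$. By \eqref{eq:env},
\[
J(a)\simeq\colim_{(\ka,j)\in L}\ \coprod_{a=a'\otimes a''}\cO_k(a';x_\ka)\times\cO_k(a'';x_\bka).
\]
The map $J(a)\to(i_!M)(a)$ covers the operation that joins the roots of two trees by an edge labelled $j$, and keeps the second root as root. Two rooted trees and a label are the same as one tree with a chosen half-edge $h$, namely the new half-edge at the second root. By (1), the fibre of $J(a)$ at $T$ is thus $\coprod_h\Dec(T,[h])$, and the summand $h$ maps to the summand of its vertex.

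The map $s$ sends $(q',q'')$ to $\omega_\ka\circ(s(q')\otimes s(q''))$. As before, its normal form is obtained by applying \eqref{eq:cyc} at both roots; at the second root we use the invariance of $c$. So $s$ restricts to $\gamma$.

The invariant structure in $\rN_k\bGr$ flips the new edge. Hence $C_2$ permutes the summands of $\coprod_h\Dec(T,[h])$ by the free involution of $H$, and the fibre of $J_{hC_2}(a)$ at $T$ is $\coprod_\epsilon\Dec(T,\epsilon)$. Statement (2) follows, since taking fibres commutes with pushouts of spaces.

(3) By Lemma \ref{lem:Wk} and Proposition \ref{prop:U}, a morphism of $\cW_k$ is a graph $\bar G$ decorated by $\cO_k$ and $M_k$. By \eqref{eq:normal}, the functor $\pi$ labels the edges of $\bar G$ by $0$ and replaces each vertex by the tree underlying its decoration. Every labelled graph arises uniquely in this way, with $\bar G$ the quotient by its forest. This gives the fibre. The functor $s$ is symmetric monoidal and preserves $e$, so \eqref{eq:normal} also gives its description.

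(4) An invertible morphism of $\cW_k$ lies over a graph without edges or inner vertices. By (1), (3) and \eqref{eq:env}, the morphisms over such graphs are exactly those of $\cE$. Moreover $\cE\to\cW_k$ is essentially surjective, so $\cW_k^\simeq\simeq\cE^\simeq\simeq\F X$.
\end{proof}

\section{The universal property of $\bGr_\bP$}\label{sec:proofA}
\subsection{The cyclic case}
\begin{prop}\label{prop:pullback}
If $\bP$ is cyclic, then \eqref{eq:square} is a pullback for all $k$, $a$ and $b$.
\end{prop}
\begin{proof}
We compare vertical fibres at a labelled graph $G$. With the notation of Proposition \ref{prop:fibres}(3), the space $\Dec(G;a,b)$ is the colimit over $\lambda$ of the product of the spaces of decorations of the trees $T$. So it suffices to show that $s$ maps each $F_T^\lambda$ by an equivalence to the space of decorations of $T$.

If $T$ contains an attaching vertex, this map is $\gamma$, which is an equivalence. Otherwise $F_T^\lambda$ is the pushout in Proposition \ref{prop:fibres}(2), and every summand maps by an equivalence to the space of decorations of $T$. The fibre of $s$ over any decoration is then the pushout, in spaces, of the span of sets
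\[
V\longleftarrow H\longrightarrow H/C_2.
\]
This pushout is the barycentric subdivision of the tree $T$, which is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $a$ and $b$, let $Y=\cW(a,b)$, and let $Z$ be the complete Segal space of $\bGr(|a|,|b|)$. Proposition \ref{prop:pullback} says that $Y_k\simeq Y_0\times_{Z_0}Z_k$ along initial vertices. Hence
\[
Y_{k-1}\times_{Y_0}Y_1\simeq Y_{k-1}\times_{Z_0}Z_1\simeq Y_0\times_{Z_0}Z_k\simeq Y_k,
\]
so $Y$ is a Segal space. An invertible edge of $Y$ lies over $Z_0\subseteq Z_1$, whose preimage is $Y_0$. Thus $Y$ is complete, and $Y\to Z$ is a left fibration of categories.

Together with Proposition \ref{prop:fibres}(4), this shows that $\cW\simeq\rN\cV$ for some $\cV\in\CAlg(\Cat_2)$. Since $\rN$ is fully faithful,
\[
\Fun^\otimes(\cV,\cD)^\simeq\simeq\mathrm{map}(\cW,\rN\cD)\simeq\GL_\bP(\cD).
\]
We have $\cV^{2\simeq}\simeq\cW_0\simeq\cU$, so $\cV$ satisfies Definition \ref{defn:GrP}.

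Let $\cD$ also satisfy that definition. Its graph-like structure classifies a functor $\cV\to\cD$ over $\bGr$, which is an equivalence on underlying categories by (a). On morphism categories it is, by (b), a map of left fibrations that is an equivalence on cores, and hence on fibres. So $\cV\to\cD$ is an equivalence.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:fibres}(4), Lemma \ref{lem:ac} applies to $\cW$. The object $\cV=\hat\cW$ represents $\GL_\bP$ and satisfies (1). One implication of (2) has just been proved.

For the other, assume that the functors in (2) are left fibrations. Fix $\ka\in K$ and $a\in\F X$, and let $b=x_\ka$. Let $G\in\bGr(|a|,\ul1)$ have a single inner vertex, which carries all markings, and a single edge, which joins it to the attaching vertex. Let $G'$ be the collapse of this edge. The full subcategory on $G$ and $G'$ is equivalent to $[1]$, and no morphism leaves it. It is therefore the fibre at $1$ of a functor $\bGr(|a|,\ul1)\to[1]$.

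Taking the fibre at $1\in[1]$ commutes with $\ac$. This is clear on simplices, and both composites preserve colimits, because the left fibration $\{1\}\to[1]$ is exponentiable \cite{AF}. So the part of $\cV(a,b)$ over $\{G,G'\}$ is $\ac(Y)$, where $Y$ is the corresponding part of $\cW(a,b)$. By Proposition \ref{prop:fibres},
\begin{gather*}
Y_k\simeq\Dec(G;a,b)\sqcup\Dec(G';a,b)\sqcup(\ul k\times Z),\\
Z=\colim_{\ka'\in K}\ \cO(x_{\ka'};b)\times\cO(a;x_{\ka'}).
\end{gather*}
The first two summands are degenerate from $Y_0$. The $j$th copy of $Z$ is degenerate from $Y_1$, as the corresponding functor $\cW_1\to\cW_k$ sends $\beta_{\ka',1}$ to $\beta_{\ka',j}$. Thus $Y$ is obtained from two spaces of objects by attaching a space $Z$ of edges from the first to the second. It is already a complete Segal space.

The left fibration condition over $G\to G'$ now says that
\[
\gamma\colon Z\to\Dec(G;a,b)=\colim_{\ka'\in K}\ \cO(x_{\ka'};b)\times M(a\otimes x_{\overline{\ka'}})
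\]
is an equivalence. This is a map over $\colim_{\ka'}\cO(x_{\ka'};b)$, and its fibre at $(\ka,1_b)$ is \eqref{eq:cyc}. Hence $\bP$ is cyclic.
\end{proof}

\section{The universal property of $\Gr_\bP$}\label{sec:corollaries}
\begin{defn}\label{defn:Frob}
A \emph{Frobenius $\bP$-algebra} in $\cC\in\CAlg(\Cat_1)$ is a pair $(I,t)$ as in (G1) and (G2) such that every $c_\ka\colon x_\ka\otimes x_\bka\to\one$ is the counit of a duality.
\end{defn}

\begin{proof}[Proof of Corollary \ref{cor:A1}]
Inverting the 2-morphisms replaces each morphism category by its classifying space. For a left fibration this is the colimit of the fibres, which gives the formula. It remains to identify $\GL_\bP(\cC)$ for $\cC\in\CAlg(\Cat_1)$.

Given a graph-like structure on $\cC$, the homotopy $\beta_\ka$ is one triangle identity for $(c_\ka,e_\ka)$. By the invariance of $c$ and $e$, the homotopy $\beta_\bka$ gives the other. So $(I,t)$ is a Frobenius $\bP$-algebra.

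Conversely, fix such an algebra. The map $u\mapsto c_\ka(u\otimes1)$ is an equivalence $\cC(x_\ka,x_\ka)\simeq\cC(x_\ka\otimes x_\bka,\one)$. Thus (G4) amounts to a family of paths from $\omega_\ka$ to $c_\ka$, and (G4) with (G5) amounts to an invariant such family. The map $e_\ka\mapsto\omega_\ka$ is an equivalence $\cC(\one,x_\bka\otimes x_\ka)\simeq\cC(x_\ka\otimes x_\bka,\one)$ of families over $K_{hC_2}$, so (G3) amounts to an invariant family $\omega$. Altogether, (G3)--(G5) consist of a point of the space of invariant families and a path from it to $c$. This is a contractible choice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A2}]
We follow the argument of Barkan--Steinebrunner reported in \cite{Bia}. Unitality means that $\emptyset$ is initial in $\cE$. Hence $|\cE|\simeq*$ and $\colim_{\cE^\op}M\simeq M(\emptyset)$. For a symmetric monoidal space $A$, the choice of $I\colon\cE\to A$ is therefore contractible, and a trace is a map $M(\emptyset)\to\Omega A$. Every pairing $\one\otimes\one\to\one$ in $A$ is a duality. By Corollary \ref{cor:A1}, $|\Gr_\bP|$ represents $A\mapsto\mathrm{map}(M(\emptyset),\Omega A)$. So does $\Omega^{\infty-1}\Sigma^\infty_+M(\emptyset)$.
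\end{proof}

\section{Colouring the generators of an extension}\label{sec:iterated}
Fix $n\ge1$. Let $\Theta_n$ be the walking $n$-morphism and $\partial\Theta_n$ its boundary. For a map of spaces $\partial X\to X$, put
\[
\partial(X\times\Theta_n)=(X\times\partial\Theta_n)\sqcup_{\partial X\times\partial\Theta_n}(\partial X\times\Theta_n).
\]
Following \cite[Section 4]{Bia}, an \emph{iterated extension} $\cC\to\cD$ is a finite composite of pushouts, in $\CAlg(\Cat_n)$, of maps $\F\partial(X_i\times\Theta_n)\to\F(X_i\times\Theta_n)$. It is \emph{$\N$-admissible} if there is a symmetric monoidal functor $\cD\to\bB^n\N$ with value $0$ on the $n$-morphisms of $\cC$ and value $1$ on each $X_i$.

\begin{nota}
For a finite set $S$ let $B_S=\bB^n(\Fin^\simeq)^S$. In multidegree $(k_1,\dots,k_n)$ this is the groupoid of finite sets over $\ul k_1\times\dots\times\ul k_n\times S$. It is functorial in $S$. We put $B=B_{\ul1}$, and write $p\colon B_S\to B$ for the fold map. For $Y\in(\Cat_n)_{/B}$ we put $Y^S=Y\times_BB_S$.
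\end{nota}

The empty set and the singleton have no automorphisms. So the base point $B_\emptyset\to B$ is a monomorphism, and $Y^\emptyset\subseteq Y$ is the part of grading $0$. For the same reason, the grading of an $\N$-admissible extension lifts uniquely, one pushout at a time, to a functor $\cD\to B$. This is the bottom arrow in Theorem \ref{thm:C}. The top arrow restricts on the $s$th copy of $\cD$ to $\cD\to B\simeq B_{\{s\}}\to B_S$.

\begin{lem}\label{lem:exp}
The functor $p^*\colon(\Cat_n)_{/B}\to(\Cat_n)_{/B_S}$ preserves colimits.
\end{lem}
\begin{proof}
Pullback along $p$ preserves colimits of $n$-fold simplicial spaces, and it preserves $(\infty,n)$-categories. It therefore suffices to show that it preserves local equivalences. We check this on the maps $A\to A'$ that impose the constancy, completeness and Segal conditions, for an arbitrary map $A'\to B$.

For constancy and completeness, $A'$ is represented by a multidegree with some entry $0$. Then $A'\to B$ factors through the base point, over which $p$ is an equivalence. So pullback does not change $A\to A'$.

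For the Segal condition in direction $i$, the map is the exterior product of a spine inclusion $\mathrm{Sp}^k\to\Delta^k$ with simplices in the other directions. Localisation at the Segal condition in direction $i$ is computed separately in each multidegree of the other directions, so we fix such a multidegree. The map becomes a disjoint union of copies of $\mathrm{Sp}^k\to\Delta^k$. On each copy, the map to $B$ assigns finite sets $T_1,\dots,T_k$ to the edges of the spine.

An $m$-simplex of $p^*\Delta^k$ is then a map $\alpha\colon[m]\to[k]$ together with a map $\coprod_{\alpha(0)<l\le\alpha(m)}T_l\to S$. Hence $p^*\mathrm{Sp}^k$ is the quiver with vertices $0,\dots,k$ and with a set $S^{T_l}$ of arrows from $l-1$ to $l$, and $p^*\Delta^k$ is the nerve of the free category on this quiver. The inclusion of a quiver in the nerve of its free category is inner anodyne \cite{Ker}. In particular it is a local equivalence for the Segal condition.
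\end{proof}

\begin{lem}\label{lem:mon}
The functor $(-)^S\colon\CAlg(\Cat_n)_{/B}\to\CAlg(\Cat_n)_{/B_S}$ preserves colimits, and $\F(Y^S)\simeq(\F Y)^S$ for $Y\in(\Cat_n)_{/B}$.
\end{lem}
\begin{proof}
The commutative monoid structures of $B$ and $B_S$ make $(\Cat_n)_{/B}$ and $(\Cat_n)_{/B_S}$ presentably symmetric monoidal. Their categories of commutative algebras are those in the statement. The functor $p^*$ is lax symmetric monoidal, being right adjoint to composition with $p$.

A map from a disjoint union of two sets to $S$ is a pair of maps. So $B_S\times B_S\simeq(B\times B)\times_BB_S$, and also $*\simeq*\times_BB_S$; that is, $p$ is equifibered. It follows that $p^*$ is symmetric monoidal. By Lemma \ref{lem:exp} it preserves colimits, and so it commutes with free commutative algebras and with colimits of commutative algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
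For $Y\in\CAlg(\Cat_n)_{/B}$, the inclusions $\emptyset\subset\{s\}\subseteq S$ give a natural map $\theta_Y$ from the $S$-fold coproduct of $Y$ under $Y^\emptyset$ to $Y^S$. By Lemma \ref{lem:mon}, applied to $S$ and to $\emptyset$, its source and target preserve colimits in $Y$. So the objects $Y$ for which $\theta_Y$ is an equivalence are closed under colimits.

They include every $Y$ of grading $0$, because then $Y^\emptyset\simeq Y\simeq Y^S$. They also include $\F\Theta_n$, with generator mapping to a singleton. Indeed $\Theta_n^\emptyset=\partial\Theta_n$, and $\Theta_n^S$ consists of $S$ parallel $n$-morphisms, so it is the $S$-fold coproduct of $\Theta_n$ under $\partial\Theta_n$. Now apply $\F$ and use Lemma \ref{lem:mon}.

An $\N$-admissible extension $\cD$ is an iterated colimit over $B$ of objects of these two kinds, namely $\cC$, $\F\partial\Theta_n$ and $\F\Theta_n$. Hence $\theta_\cD$ is an equivalence. Finally, $(-)^\emptyset$ preserves colimits and inverts $\F\partial\Theta_n\to\F\Theta_n$, so it inverts $\cC\to\cD$. Thus $\cD^\emptyset\simeq\cC$, and $\theta_\cD$ is the comparison map $\cD(S)\to\cD\times_BB_S$.
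\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C1}]
The square of Theorem \ref{thm:C} is $\fS_S$-equivariant, with trivial action on the bottom row. Pass to spaces of $n$-morphisms, and restrict to gradings $(1,\dots,1)$ and $\#S$. The right vertical map becomes the universal principal bundle $*\to\bB\fS_S$. Its pullback $Y'\to Y$ is therefore a principal $\fS_S$-bundle.
\end{proof}

\end{document}
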